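\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tLS}{t_{\operatorname{LS}}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Log-Sobolev under arbitrary monotone censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every monotone subset of $\{0,1\}^n$ can be changed, on an $\eps$-fraction of the cube, into a monotone set whose censored walk has logarithmic Sobolev constant $O(n\eps^{-1}\log(1/\eps))$. Thus the hypercontractivity of the cube survives every monotone censoring, up to an arbitrarily small error. The dependence on $\eps$ is optimal up to the logarithm. One must both delete and add vertices: with deletions alone the optimal bound has order exactly $\eps^{-1}n\log n$, and with additions alone it has order at least $n^{7/6}$.

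The vertices to be deleted are found by minimizing a penalized fractional perimeter. The vertices to be added form a random union of subcubes that does not depend on the given set.
\end{abstract}

\maketitle

\section{Introduction}

Much of the analysis of the Boolean cube $\Omega_n=\{0,1\}^n$ flows from one estimate, the logarithmic Sobolev inequality, or equivalently hypercontractivity \cite{Bon,Gross}. It governs the expansion of small sets, the influences of Boolean functions, and the convergence of the simple random walk in the strongest norms \cite{DSC,ODon}. Its proof uses the product structure, which is lost when the uniform measure $\mu$ is conditioned on an event.

We consider conditioning on a \emph{monotone} set, that is, a set closed under changing zeros into ones. Crossings in percolation and connectivity of random graphs are standard examples. The \emph{censored walk} on a nonempty set $A\subseteq\Omega_n$ resamples a uniformly chosen coordinate and rejects the move if it leads out of $A$. Let $\pi_A$ be the uniform measure on $A$, let $\Ecal_A$ be the Dirichlet form of this walk, and let $\tLS(A)$ be the best constant in
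$$
\Ent_{\pi_A}(f^2)\le \tLS(A)\,\Ecal_A(f,f),\qquad f:A\to\R .
$$
For the cube, $\tLS(\Omega_n)=2n$. The question is to what extent a bound of this order holds on monotone sets.

Ding and Mossel \cite{DM} introduced the censored walk. They showed that it mixes in $O(n^3)$ steps on monotone sets of constant density, and asked whether $O(n\log n)$ steps suffice. Fei and Ferreira Pinto \cite{FFP} proved a Poincar\'e inequality of the optimal order $n$ (see also \cite{CSY}) and raised the problem of a log-Sobolev analogue. Santos, Tripathi and Youssef \cite{STY} showed that $\tLS(A)$ is of order $n$ for a uniformly random monotone set, but can be of order $n^2$ for a dense one. Chen \cite{CP}, with an appendix by Peres, then settled the question of Ding and Mossel by a hitting time argument that avoids the log-Sobolev inequality.

These results leave open what remains of that inequality on a general monotone set. A uniformly random monotone set agrees with majority outside a bounded number of layers \cite{Kor}, so the positive result of \cite{STY} concerns the immediate neighborhood of a single set. The counterexample of \cite{STY}, on the other hand, is repaired by deleting one vertex. We show that every monotone set can be repaired.

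\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For every $n\ge1$, every $0<\eps\le1/2$ and every nonempty monotone set $A\subseteq\Omega_n$, there is a nonempty monotone set $B\subseteq\Omega_n$ such that
$$
\mu(A\triangle B)\le\eps\qquad\text{and}\qquad \tLS(B)\le C\,\frac{\log(1/\eps)}{\eps}\,n .
$$
\end{theorem}

By \cite{DSC}, the censored semigroup on $B$ is hypercontractive at the rate of the cube, up to a factor depending only on $\eps$, and the walk on $B$ mixes in $L^\infty$ within $O_\eps(n\log n)$ steps. Both conclusions can fail for $A$ itself: in the example of \cite{STY}, mixing in $L^\infty$ takes order $n^2$ steps. We also obtain an inequality for the unmodified walk (Theorem~\ref{thm:core}). If $\eps\le1/4$ and $\mu(A)\ge\sqrt\eps$, then there is a monotone $B\subseteq A$ with $\mu(A\setminus B)\le\eps$ such that
$$
\Ent_{\pi_B}(f^2)\le \frac{Cn}{\eps}\,\Ecal_A(f,f)\qquad\text{for all }f:A\to\R .
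$$

Our starting point is an idea of \cite{CP}: the Poincar\'e inequality on random subcubes, combined with hypercontractivity of the ambient cube, controls a function at those points near which $A$ is dense. Most points of $A$ are of this kind. However, deleting the other points lowers the density near the remaining ones, and repeating the deletion can exhaust the set. We overcome this with two constructions. The first (Proposition~\ref{prop:trim}) selects a subset of $A$ by minimizing a fractional perimeter plus a concave penalty on local densities. It treats all noise scales below $\eps/\sqrt n$ at a bounded total cost, and pays separately for each larger dyadic scale. The second (Lemma~\ref{lem:scaffold}) is a monotone set of measure at most $\eps$ that supplies density at all scales above roughly $1/(\eps\sqrt n)$, near every point of a large Hamming cap. Only $O(\log(1/\eps))$ scales are then left to pay for.

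Neither construction can be dispensed with. Fix a small $\eps>0$. The table gives the order of the best log-Sobolev constant attainable by a monotone modification of measure at most $\eps$, for the worst monotone set of density at least $1/2$.
\begin{center}
\begin{tabular}{lll}
modification allowed & order & reference\\ \hline
none & $n^2$ & \cite{STY}\\
additions only & at least $n^{7/6}$ & Proposition~\ref{prop:add}\\
deletions only & $n\log n$ & Theorem~\ref{thm:delete}, Proposition~\ref{prop:lower}\\
both & $n$ & Theorem~\ref{thm:main}, Proposition~\ref{prop:lower}
\end{tabular}
\end{center}
Proposition~\ref{prop:lower} also shows that the factor $1/\eps$ in Theorem~\ref{thm:main} is necessary.

Section~\ref{sec:prelim} fixes notation and collects the known inequalities that we use. Section~\ref{sec:local} derives functional inequalities from local density. Section~\ref{sec:modify} contains the two constructions and the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} contains the lower bounds.

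\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive universal constants whose values may change. We identify $x\in\Omega_n$ with the set $\{i\in[n]:x_i=1\}$, and put $H_s=\{x:|x|\ge s\}$. We write $\nu(f)$ for the mean of $f$ under a probability measure $\nu$, and $\Ent_\nu(f)=\nu(f\log f)-\nu(f)\log\nu(f)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. Functions on subsets of $\Omega_n$ are extended by zero.

It is convenient to normalize the energy independently of the size of the set:
$$
\D_A(f)=2^{-n-1}\sum_{\{x,y\}\subseteq A,\ x\sim y}(f(x)-f(y))^2=n\,\mu(A)\,\Ecal_A(f,f).
$$
Here $x\sim y$ means that $x$ and $y$ differ in one coordinate, and each edge is counted once. Let $\partial_ig(x)=g(x\cup\{i\})-g(x\setminus\{i\})$, and define the directed energies
$$
\D^-_S(g)=\frac14\sum_{i\in S}\|(\partial_ig)_-\|^2,\qquad \D^-=\D^-_{[n]} .
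$$
If $A$ is monotone and $g\ge0$ is supported on $A$, then $\D^-(g)\le\D_A(g)$. Monotonicity also gives
\begin{equation}\label{eq:influence}
\D_{\Omega_n}(\one_A)=\frac14\sum_i\mu(\partial_i\one_A)=\mu\big((|x|-n/2)\one_A\big)\le\frac{\sqrt n}4 .
\end{equation}

\begin{theorem}[{\cite[Theorems 1.6 and 1.10]{FFP}}]\label{thm:FFP}
For every nonempty monotone $A$ and every $f:A\to\R$,
\begin{equation}\label{eq:poincare}
\mu(A)^2\var_{\pi_A}(f)\le2\,\D_A(f).
\end{equation}
Moreover, for every $g:\Omega_n\to\R$ there is an increasing function $g^*$ with $\|g-g^*\|^2\le\D^-(g)$.
\end{theorem}

We localize to random subcubes as in \cite[Section 3]{CP}. Given $t\in[0,1]$, let $S\subseteq[n]$ contain each coordinate independently with probability $t$. Let $X\sim\mu$ be independent of $S$, and let $Q$ be the subcube of points agreeing with $X$ outside $S$. Let $\mu_Q$ be the uniform measure on $Q$, and let $Y$ be a fresh sample from $\mu_Q$. We write $\Prob_t$ and $\E_t$ for this experiment. Given $Q$, the points $X$ and $Y$ are independent with law $\mu_Q$. The noise operator $N_tf(x)=\E_t[f(Y)\mid X=x]$ preserves increasing functions.

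Apply \eqref{eq:poincare} inside $Q$ and average. Since each direction is free with probability $t$, we obtain for monotone $A$
\begin{equation}\label{eq:localP}
\E_t\big[(f(X)-f(Y))^2\one_A(X)\one_A(Y)\big]\le4t\,\D_A(f).
\end{equation}
Call $f$ \emph{$k$-sparse} if $f\ge0$ and $\mu(f>0)\le e^{-k}$. Hypercontractivity \cite{Bon} states that $\langle f,N_tf\rangle\le\|f\|_{L^{2-t}(\mu)}^2$. Together with H\"older's inequality, it gives
\begin{equation}\label{eq:hyper}
\E_t[\mu_Q(f)^2]=\langle f,N_tf\rangle\le
\begin{cases}
\mu(f)^{1+t/2}&\text{if }0\le f\le1,\\
e^{-kt/2}\|f\|^2&\text{if $f$ is $k$-sparse.}
\end{cases}
\end{equation}

We will bound log-Sobolev constants through the profile
$$
\lambda_A(k)=\inf\{\D_A(f):\ f:A\to\R\text{ is $k$-sparse},\ \|f\|=1\},
$$
which is nondecreasing in $k$ (with $\inf\varnothing=\infty$). The passage from the profile to entropy is the classical truncation method of \cite{BCLS}. For $F\ge0$ and $b>0$, the functions
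\begin{equation}\label{eq:trunc}
F_j=\min\Big\{1,\Big(\frac F{2^jb}-1\Big)_+\Big\}\qquad\text{satisfy}\qquad\sum_{j\ge0}4^jb^2\,\D_A(F_j)\le\D_A(F),
\end{equation}
because $\sum_j2^jb|F_j(x)-F_j(y)|\le|F(x)-F(y)|$.

\begin{lemma}[From sparse functions to entropy]\label{lem:profile}
Let $A$ be nonempty and monotone, let $B\subseteq A$ satisfy $\mu(B)\ge\mu(A)/2$, and let $\kappa>0$ and $k_0\ge1$. Suppose that $\D_A(f)\ge\kappa k\|f\one_B\|^2$ for all $k\ge k_0$ and all $k$-sparse $f:A\to\R$. Then every $f:A\to\R$ satisfies
$$
\Ent_{\pi_B}(f^2)\le Cn\Big(\frac1\kappa+\frac{k_0}{\mu(A)}\Big)\Ecal_A(f,f).
$$
\end{lemma}

\begin{proof}
Let $F=|f-\pi_B(f)|$ on $A$. We may assume that $\pi_A(F^2)=1$, so that $\pi_B(F^2)\le2$. Since $(\pi_B(f)-\pi_A(f))^2\le2\var_{\pi_A}(f)$, inequality \eqref{eq:poincare} gives
\begin{equation}\label{eq:one}
1\le3\var_{\pi_A}(f)\le\frac{6n}{\mu(A)}\Ecal_A(f,f).
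\end{equation}
Rothaus's lemma \cite{Rot} states that $\Ent_{\pi_B}(f^2)\le\Ent_{\pi_B}(F^2)+2\pi_B(F^2)$. Hence
$$
\Ent_{\pi_B}(f^2)\le5+\pi_B(F^2\log F^2)\le Ck_0+C\sum_{j\ge k_0}j4^j\,\pi_B(F\ge2^{j+1}).
$$
Take $b=1$ in \eqref{eq:trunc}. The function $F_j$ is $j$-sparse by Chebyshev's inequality, so $\kappa j\,\mu(B)\,\pi_B(F\ge2^{j+1})\le\D_A(F_j)$ for $j\ge k_0$. The last sum is therefore at most $\D_A(f)/(\kappa\mu(B))\le2n\Ecal_A(f,f)/\kappa$. The term $Ck_0$ is bounded using \eqref{eq:one}.
\end{proof}

\section{Log-Sobolev inequality from local density}\label{sec:local}

In this section we prove two estimates for sparse functions on locally dense sets, and deduce the following result for the unmodified walk.

\begin{theorem}[LSI outside an exceptional set]\label{thm:core}
Let $0<\eps\le1/4$, and let $A$ be monotone with $\mu(A)\ge\sqrt\eps$. There is a monotone $B\subseteq A$ with $\mu(A\setminus B)\le\eps$ such that every $f:A\to\R$ satisfies
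$$
\Ent_{\pi_B}(f^2)\le\frac{Cn}\eps\,\Ecal_A(f,f).
$$
\end{theorem}

The first estimate is a variant of the local inequality in \cite[Section 3]{CP}.

\begin{lemma}[Density in mean]\label{lem:mean}
Let $A$ be monotone, $0<\theta\le1$, $\ell=2\log(2/\theta)$ and $k\ge\ell$. If $N_{\ell/k}\one_A\ge\theta$ on $A$, then $\lambda_A(k)\ge\theta k/(4\ell)$.
\end{lemma}

\begin{proof}
Let $t=\ell/k$, and let $f:A\to\R$ be $k$-sparse with $\|f\|=1$. Expanding the square in \eqref{eq:localP} and using \eqref{eq:hyper}, we get $2t\,\D_A(f)\ge\langle f^2,N_t\one_A\rangle-\langle f,N_tf\rangle\ge\theta/2$.
\end{proof}

The factor $\ell$ is too costly for the sharp bound in Theorem~\ref{thm:delete}. To remove it, we combine directed isoperimetry with Harris's inequality, as in \cite{DM,FFP}, but we do so on one random block of coordinates at a time, truncating after each block.

\begin{lemma}[Functions with disjoint supports]\label{lem:disjoint}
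Let $0<\delta\le2^{-12}$, and let $g,h:\Omega_n\to[0,1]$ satisfy $gh=0$ and $\|g\|^2\le\delta\le\|h\|^2$. Then
$$
\D^-(g)+\D^-(h)\ge c\,\delta\log(1/\delta)\,\|g\|^2 .
$$
\end{lemma}

\begin{proof}
We first note that any $u,v:\Omega_n\to[0,b]$ satisfy
\begin{equation}\label{eq:harris}
\|u\|\,\|v\|\le\|uv\|+2b\Big(\sqrt{\D^-(u)}+\sqrt{\D^-(v)}\Big).
\end{equation}
Indeed, take $u^*,v^*$ from Theorem~\ref{thm:FFP} and truncate them to $[0,b]$, which only brings them closer to $u,v$. Increasing functions are positively correlated by Harris's inequality, so $\|u^*\|\|v^*\|\le\|u^*v^*\|$. Replacing $u^*,v^*$ by $u,v$ changes each side by at most $b\|u-u^*\|+b\|v-v^*\|$.

By scaling $h$ down, we may assume that $\|h\|^2=\delta$. Let $\ell=\lfloor\frac1{12}\log_2(1/\delta)\rfloor$, and place each coordinate independently and uniformly in one of the blocks $S_1,\dots,S_\ell$. Let $M_j$ denote averaging over the coordinates in $S_j$. Define
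$$
g_0=g,\qquad g_j=\min\big\{2^{-j},(M_jg_{j-1}^2)^{1/2}\big\},
$$
and define $h_j$ in the same way. The functions $g_\ell$ and $h_\ell$ are constant. Nonnegative functions satisfy $\|u\|-\|v\|\le\|(u-v)_+\|$, and truncation does not increase $(\partial_i\,\cdot)_-$. Hence $\|(\partial_ig_j)_-\|\le\|(\partial_ig)_-\|$ for all $i$ and $j$, and likewise for $h$.

Apply \eqref{eq:harris} to $g_{j-1},h_{j-1}$, with $b=2^{1-j}$, on each subcube with free coordinates $S_j$. Taking the $L^2$ norm in the remaining coordinates gives
$$
\|g_jh_j\|\le\|g_{j-1}h_{j-1}\|+2^{2-j}\Big(\sqrt{\D^-_{S_j}(g)}+\sqrt{\D^-_{S_j}(h)}\Big).
$$
Summing over $j$ and averaging over the blocks, we obtain
\begin{equation}\label{eq:blocks}
\E[g_\ell h_\ell]\le\frac4{\sqrt\ell}\Big(\sqrt{\D^-(g)}+\sqrt{\D^-(h)}\Big).
\end{equation}

It remains to check that the truncations lose little. We have $M_jg_{j-1}^2\le M_j\cdots M_1g^2$, and $(z-a)_+\le z^2/a$ for $a>0$. The set $S_1\cup\dots\cup S_j$ contains each coordinate independently with probability $j/\ell$. Thus \eqref{eq:hyper} gives
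$$
\E\big[\|g_{j-1}\|^2-\|g_j\|^2\big]\le4^j\,\E_{j/\ell}\big[\mu_Q(g^2)^2\big]\le4^j\delta^{j/(2\ell)}\|g\|^2\le16^{-j}\|g\|^2 .
$$
By Markov's inequality, $g_\ell^2\ge\|g\|^2/2$ with probability at least $13/15$, and the same holds for $h$. The left side of \eqref{eq:blocks} is therefore at least $\|g\|\sqrt\delta/3$.
\end{proof}

\begin{proposition}[Density in probability]\label{prop:local}
Let $A$ be monotone, $0<\delta\le2^{-11}$, $0<t\le1$ and $kt\ge8\log(1/\delta)$. Every $k$-sparse $f:A\to\R$ satisfies
$$
\E_t\big[f(X)^2\one_{\{\mu_Q(A)\ge\delta\}}\big]\le\frac{Ct}{\delta\log(1/\delta)}\,\D_A(f)+\delta^2\|f\|^2 .
$$
\end{proposition}

\begin{proof}
We first show that if $\mu(A)\ge\delta$, then every nonnegative $F$ on $A$ satisfies
\begin{equation}\label{eq:nash}
\|F\|^2\le\frac{C}{\delta\log(1/\delta)}\,\D_A(F)+\frac4\delta\,\mu(F)^2 .
\end{equation}
Assume that $F\neq0$ and take $b=2\mu(F)/\delta$ in \eqref{eq:trunc}, so that $\mu(F>b)\le\delta/2$. The functions $g=(2F_j-1)_+$ and $h=(1-2F_j)_+\one_A$ satisfy the hypotheses of Lemma~\ref{lem:disjoint} with $\delta/2$ in place of $\delta$. Hence
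$$
c\,\delta\log(1/\delta)\,\mu(F\ge2^{j+1}b)\le\D^-(g)+\D^-(h)\le8\,\D_A(F_j).
$$
Multiplying by $4^jb^2$ and summing bounds $\mu(F^2\one_{\{F\ge2b\}})$ by the first term in \eqref{eq:nash}. The remaining part of $\|F\|^2$ is at most $2b\mu(F)$, which is the second term.

Now apply \eqref{eq:nash} to $f$ inside each $Q$ with $\mu_Q(A)\ge\delta$, and average. By \eqref{eq:hyper}, the second term contributes at most $4\delta^{-1}e^{-kt/2}\|f\|^2\le\delta^2\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We iterate the construction of the increasing core in \cite[Section 3.1]{CP}. For a monotone set $G$, define the monotone set
$$
G^\delta=\big\{x\in G:\ \Prob_t(\mu_Q(G)\ge\delta\mid X=x)\ge1/2\text{ for all }t\in[0,1]\big\}.
$$
Couple the sets $S$ so that they increase with $t$. Given these sets, $\mu_Q(G)$ is a martingale as $t$ decreases, and it ends at $\one_G(X)$. By optional stopping, the probability that it goes below $\delta$ and ends at $1$ is at most $\delta$. Hence $\mu(G\setminus G^\delta)\le2\delta$.

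Let $\delta_i=2^{-11-i}\eps$ for $i\ge1$. Since $A^\delta=A$ when $\delta\le2^{-n}$, we can define sets $B_i=B_{i+1}^{\delta_i}$ by downward induction, with $B_i=A$ for all large $i$. The set $B=B_1$ satisfies $\mu(A\setminus B)\le2\sum_i\delta_i\le\eps$.

Let $f:A\to\R$ be $k$-sparse, where $k\ge k_0:=8\log(1/\delta_1)$. Put $u_i=\|f\one_{B_i}\|^2$, and let $r$ be the last index with $8\log(1/\delta_r)\le k$. For $i<r$, apply Proposition~\ref{prop:local} on $B_{i+1}$ with $\delta=\delta_i$ and $t=8\log(1/\delta_i)/k$. For $i=r$, apply it on $A$ with $\delta=\delta_r$ and $t=1$. This gives
$$
u_i\le\frac{C2^i}{\eps k}\,\D_A(f)+\frac{u_{i+1}}4\quad(i<r),\qquad u_r\le\|f\|^2\le\frac{C2^r}{\eps k}\,\D_A(f).
$$
Therefore $u_1\le C\D_A(f)/(\eps k)$. Since $k_0/\mu(A)\le C/\eps$, Lemma~\ref{lem:profile} completes the proof.
\end{proof}

\section{The log-Sobolev inequality for modified monotone sets}\label{sec:modify}

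The energy in Theorem~\ref{thm:core} uses edges outside $B$. We now look for sets that satisfy the inequality with their own edges. The first sum in the functional $\Psi$ below is a discrete analogue of the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}, and its use here is in the spirit of the trimming step in expander decompositions \cite{SW}.

\begin{proposition}[Trimming]\label{prop:trim}
Let $A$ be monotone, $0<\eps\le1/2$, $1\le m\le\sqrt n$, and $L=\log\frac{4\sqrt n}{m\eps}$. There is a monotone $G\subseteq A$ with $\mu(A\setminus G)\le\eps$ and
$$
\lambda_G(k)\ge\frac{c\,\eps}L\,k\qquad\text{for all }k\ge Cm\log(L/\eps).
$$
\end{proposition}

\begin{proof}
Put $\tau=\eps/\sqrt n$, $\delta=2^{-11}\eps/L$, and $t_j=2^j\tau$ for $j\in\mathbb Z$. Let $J$ be the last index with $t_J\le1/m$, so that $1\le J+1\le2L$. For arbitrary $G\subseteq A$, define
$$
\Psi(G)=\sum_{j<0}2^{-j/4}\,\E_{t_j}\big[\mu_Q(G)(1-\mu_Q(G))\big]+4\sum_{j=0}^J\E_{t_j}\big[\min\{\mu_Q(G),\delta\}\big]+\mu(A\setminus G).
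$$
The Poincar\'e inequality of the cube $Q$ gives $\E_t[\mu_Q(G)(1-\mu_Q(G))]\le t\,\D_{\Omega_n}(\one_G)$. Hence the series converges, and by \eqref{eq:influence},
$$
\Psi(A)\le\frac\eps4\sum_{j<0}2^{3j/4}+8L\delta\le\eps .
$$
Among the minimizers of $\Psi$, let $G$ maximize $\sum_{x\in G}|x|$. Then $\mu(A\setminus G)\le\Psi(G)\le\eps$.

We claim that $G$ is monotone. Let $G_0,G_1$ be its sections at $x_i=0$ and $x_i=1$, and replace them by $G_0\cap G_1$ and $G_0\cup G_1$. The new set lies in $A$ and has the same measure. If $i$ is free in $Q$, then $\mu_Q(G)$ is unchanged. The other subcubes come in equally likely pairs that differ only in coordinate $i$. In each pair the two densities keep their sum, and the larger one does not decrease. Since $a(1-a)$ and $\min\{a,\delta\}$ are concave in $a$, the functional does not increase. The choice of $G$ thus forces $G_0\subseteq G_1$, which proves the claim.

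Next we compare $G$ with $G\setminus U$, for $U\subseteq G$. Write $a=\mu_Q(G)$ and $u=\mu_Q(U)$. Removing $U$ changes $a(1-a)$ by $2u(a-u)-u(1-u)$, and lowers $\min\{a,\delta\}$ by at least $u\one_{\{a<\delta\}}$. By minimality,
\begin{equation}\label{eq:minimal}
\sum_{j<0}2^{-j/4}\,\E_{t_j}[u(1-u)]+4\sum_{j=0}^J\E_{t_j}[u\one_{\{a<\delta\}}]\le\mu(U)+\sum_{j<0}2^{-j/4}\,\E_{t_j}[2u(a-u)].
\end{equation}
Let $f:G\to\R$ be $k$-sparse with $\|f\|=1$, and put $\lambda=\D_G(f)$. We take $U=\{f^2>r\}$ and integrate over $r>0$. By \eqref{eq:hyper}, $\E_t[u(1-u)]\ge(1-e^{-kt/2})\mu(U)$. By the Cauchy--Schwarz inequality and \eqref{eq:localP}, which applies because $G$ is monotone,
$$
\int_0^\infty\E_t[2u(a-u)]\,dr=\E_t\big[|f(X)^2-f(Y)^2|\,\one_G(X)\one_G(Y)\big]\le4\min\{1,\sqrt{t\lambda}\}.
$$
Summing two geometric series gives $\sum_{j\in\mathbb Z}2^{-j/4}\min\{1,\sqrt{t_j\lambda}\}\le13(\tau\lambda)^{1/4}$. Thus \eqref{eq:minimal} yields
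\begin{equation}\label{eq:key}
\sum_{j<0}2^{-j/4}\big(1-e^{-kt_j/2}\big)+4\sum_{j=0}^J\E_{t_j}\big[f(X)^2\one_{\{\mu_Q(G)<\delta\}}\big]\le1+52(\tau\lambda)^{1/4}.
\end{equation}

Suppose first that $\tau k\ge6^4$. There is $j<0$ with $2\le kt_j<4$. Its term in the first sum is at least $\frac13(\tau k)^{1/4}\ge1+\frac16(\tau k)^{1/4}$. Hence $\lambda\ge ck$.

Suppose now that $\tau k<6^4$ and $k\ge16m\log(1/\delta)$. We may assume that $52(\tau\lambda)^{1/4}\le1$, since otherwise $\lambda\ge ck$ again. Then \eqref{eq:key} gives
$$
\E_{t_j}\big[f(X)^2\one_{\{\mu_Q(G)\ge\delta\}}\big]\ge\frac12,\qquad0\le j\le J .
$$
Let $j\ge0$ be the first index with $kt_j\ge8\log(1/\delta)$. We have $j\le J$ because $t_J>1/(2m)$, and $kt_j\le\max\{6^4,16\log(1/\delta)\}$. Proposition~\ref{prop:local} now gives $\lambda\ge c\delta\log(1/\delta)/t_j\ge c\delta k$, as required.
\end{proof}

\begin{theorem}[Deletions only]\label{thm:delete}
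Let $\eps>0$, and let $A$ be monotone with $\mu(A)\ge2\eps$. There is a monotone $B\subseteq A$ such that
$$
\mu(A\setminus B)\le\eps\qquad\text{and}\qquad\tLS(B)\le\frac C\eps\,n\log\frac n\eps .
$$
\end{theorem}

\begin{proof}
Let $B$ be given by Proposition~\ref{prop:trim} with $m=1$. Then $\mu(B)\ge\eps$, and both $L$ and $\log(L/\eps)$ are at most $C\log(n/\eps)$. Apply Lemma~\ref{lem:profile} with both of its sets equal to $B$.
\end{proof}

To remove the factor $\log n$, we add a version of Talagrand's random monotone set \cite{Tal}. We need it to be dense near every point of a cap, with no exceptions.

\begin{lemma}[A small set that is dense everywhere]\label{lem:scaffold}
There is a universal $n_0$ such that the following holds for $n\ge n_0$ and $n^{-1/10}\le\eps\le1/2$. Let $m=\lfloor\eps\sqrt n\rfloor$ and $s=\lceil n/2-n/m\rceil$. There is a monotone $W\subseteq H_s$ with $\mu(W)\le\eps$ such that
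$$
N_t\one_W\ge c\eps\ \text{ on }H_s\text{ for }1/m\le t\le1,\qquad N_t\one_W\ge1/4\ \text{ on }W\text{ for }0\le t\le1/m .
$$
\end{lemma}

\begin{proof}
For every $t$,
\begin{equation}\label{eq:cap}
N_t\one_{H_s}\ge1/2\quad\text{on }H_s .
\end{equation}
Indeed, it suffices to consider a point of weight $s\le n/2$. The numbers of ones that it gains and loses under the noise are independent, and the first stochastically dominates the second.

Let $T_1,\dots,T_M$ be independent uniform $m$-subsets of $[n]$, where $M=\lfloor\eps2^m\rfloor$. Put
$$
W_i=\{y\in H_s:T_i\subseteq y\},\qquad W=\bigcup_iW_i .
$$
Then $\mu(W)\le\eps$. If $x\in W_i$ and $t\le1/m$, Harris's inequality for the product measure $N_t(x,\cdot)$ and \eqref{eq:cap} give $N_t\one_{W_i}(x)\ge\frac12(1-t/2)^m\ge\frac14$.

Fix $x$ with $|x|=s$, let $\nu=N_{1/m}(x,\cdot)$, and define
$$
Z=\nu\Big(\bigcup_{i:\,|T_i\setminus x|\ge3}W_i\Big)\le N_{1/m}\one_W(x).
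$$
Under $\nu$, the variable $|y\setminus x|$ is binomial with mean at least $n/(4m)$. By \eqref{eq:cap}, the points $y\in H_s$ with $|y\setminus x|\ge n/(8m)$ therefore have $\nu$-measure at least $1/3$. For each such $y$,
$$
\Prob(T_i\subseteq y)\ge\Big(\frac{s-m}n\Big)^m\ge2^{-m}\Big(1-\frac4m\Big)^m\ge c\,2^{-m}.
$$
Condition on $T_i\subseteq y$ and draw the elements of $T_i$ one at a time. Until three have fallen in $y\setminus x$, each draw does so with probability at least $1/(10m)$. Thus $|T_i\setminus x|\ge3$ with conditional probability at least $c$. It follows that $\E Z\ge\frac13(1-e^{-cM2^{-m}})\ge c\eps$.

Let $Z_i$ be defined like $Z$, with the index $i$ omitted. Each set in the union has $\nu$-measure at most $m^{-3}$, so $0\le Z-Z_i\le m^{-3}$. Also $\sum_i(Z-Z_i)\le Z$. These two properties say that $m^3Z$ is self-bounding, and the lower tail bound for such functions \cite[Theorem 6.12]{BLM} gives
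$$
\Prob\big(Z\le\tfrac12\E Z\big)\le\exp\big(-m^3\,\E Z/8\big)\le\exp(-cn^{11/10}).
$$
By a union bound over $x$, some choice of the $T_i$ has $N_{1/m}\one_W\ge c\eps$ on the whole layer $|x|=s$, and hence on $H_s$. For $t\ge1/m$ we have $N_t=N_{t'}N_{1/m}$ for some $t'\in[0,1]$, and \eqref{eq:cap} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find $B$ with $\mu(A\triangle B)\le3\eps$. If $\mu(A)<2\eps$, take $B=\{(1,\dots,1)\}$. If $n<n_0$ or $\eps<n^{-1/10}$, then $\log(n/\eps)\le C\log(1/\eps)$ and Theorem~\ref{thm:delete} applies.

Otherwise, take $m$, $s$ and $W$ from Lemma~\ref{lem:scaffold}. Let $G$ be given by Proposition~\ref{prop:trim} for the set $A\cap H_s$ and this $m$, and put
$$
B=G\cup W\subseteq H_s .
$$
Chebyshev's inequality gives $\mu(H_s^c)\le m^2/(4n)\le\eps$, so $\mu(A\triangle B)\le3\eps$.

Let $\theta=c\eps\le1/4$ be the lower bound in Lemma~\ref{lem:scaffold}, and let $\ell=2\log(2/\theta)$. We claim that
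\begin{equation}\label{eq:final}
\lambda_B(k)\ge c\,\eps k/\ell\qquad\text{for all }k\ge\ell .
\end{equation}
The parameter $L$ of Proposition~\ref{prop:trim} is at most $\log(8/\eps^2)$. Hence there is a universal $C_0\ge1$ such that $\lambda_G(k)\ge c\eps k/\ell$ for $k\ge C_0m\ell$. Lemma~\ref{lem:mean} gives the same bound for $\lambda_W(k)$. For $k$-sparse $f:B\to\R$,
$$
2\D_B(f)\ge\D_G(f)+\D_W(f)\ge\min\{\lambda_G(k),\lambda_W(k)\}\,\|f\|^2,
$$
which proves \eqref{eq:final} for $k\ge C_0m\ell$. For $\ell\le k\le m\ell$ we have $N_{\ell/k}\one_B\ge N_{\ell/k}\one_W\ge\theta$ on $B$, so Lemma~\ref{lem:mean} applies to $B$ itself. The range $m\ell\le k\le C_0m\ell$ follows because $\lambda_B$ is nondecreasing.

Finally, $\mu(B)\ge N_1\one_W\ge\theta$. Lemma~\ref{lem:profile} and \eqref{eq:final} give $\tLS(B)\le Cn\ell/\eps$.
\end{proof}

\section{Monotone sets whose log-Sobolev constant stays large}\label{sec:lower}

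Our examples are again built from Talagrand's random sets \cite{Tal}. The lower bounds come from test functions with small support: by Jensen's inequality, every nonzero $f\ge0$ on $B\subseteq\Omega_n$ satisfies
\begin{equation}\label{eq:test}
\|f\|^2\log\frac{\mu(B)}{\mu(f>0)}\le\frac{\tLS(B)}n\,\D_B(f).
\end{equation}

In the proofs we work in dimension $n+1$, with an extra coordinate $x_0$, which does not affect the statements. A \emph{term} is a subset $T$ of $[n]$, and $|x|$ denotes the weight of $x$ in the coordinates $[n]$. Put $\rho(x)=2|x|/n$. For a uniform term of size $m$, and for $r\ge0$,
\begin{equation}\label{eq:terms}
\Prob(T\subseteq x)\le2^{-m}\rho^m,\qquad\Prob(|T\setminus x|=1)\le2m\,2^{-m}\rho^{m-1},\qquad\mu(\rho^r)\le e^{r^2/(2n)} .
\end{equation}
The last bound follows from $\rho\le e^{\rho-1}$.

\begin{proposition}[Optimality of the upper bounds]\label{prop:lower}
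Fix $0<\eps\le1/600$. For all large $n$, there are monotone sets $A,A'\subseteq\Omega_n$ of measure at least $1/2$ such that:
\begin{enumerate}
\item[(a)] every set $B$ with $\mu(A\triangle B)\le\eps$ has $\tLS(B)\ge cn/\eps$;
\item[(b)] every set $B\subseteq A'$ with $\mu(A'\setminus B)\le\eps$ has $\tLS(B)\ge c\,n\log n/\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L=1$ for (a) and $L=\lfloor\frac18\log_2n\rfloor$ for (b). Put $\sigma=600\eps$, $\eta=\sigma/L$, and $m_j=2^j\lceil n^{1/8}\rceil\le2n^{1/4}$ for $1\le j\le L$. Let $\mathcal T_j$ be a list of $\lfloor\eta2^{m_j}\rfloor$ uniform terms of size $m_j$, all chosen independently. Define
$$
A_0=\{x:x_0=1\},\qquad A_j=A_{j-1}\cup\{x:x\supseteq T\text{ for some }T\in\mathcal T_j\}.
$$
The example is $A_L$.

Let $K(x)$ count all the terms contained in $x$. Then $\sigma/2\le\mu(K)\le\sigma$, and \eqref{eq:terms} gives $\E\|K\|^2\le\sigma+e^2\sigma^2\le9\sigma$. So with probability at least $1/2$,
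\begin{equation}\label{eq:mass}
\mu(A_L\setminus A_0)=\frac12\,\mu(K>0)\ge\frac{\mu(K)^2}{2\|K\|^2}\ge\frac\sigma{144}\ge4\eps .
\end{equation}
Let $R_j(x)$ count the $T\in\mathcal T_j$ with $|T\setminus x|=1$. If $|x|\le n/2+n^{3/4}$, this is a binomial variable with mean at most $2e^4\eta m_j$. It then exceeds $C\eta m_j$ with probability at most $e^{-\eta m_j}$. We can therefore fix the terms so that \eqref{eq:mass} holds and, outside a set of measure at most $n^{-3}$, we have $R_j\le C\eta m_j$ for all $j$.

Let $B$ be as in the statement, and suppose that $\tLS(B)\le c_1n/\eta$ for a small universal $c_1$. Put $r_j=\mu(B\setminus A_j)$. For fixed $j$, partition $B\cap(A_j\setminus A_{j-1})$ into sets $U_T$, according to the first term $T\in\mathcal T_j$ that a point contains. We have $\mu(U_T)\le2^{-m_j}$ and $\mu(B)\ge1/4$. Summing \eqref{eq:test} over the functions $\one_{U_T}$ gives
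$$
\frac{m_j}2\,(r_{j-1}-r_j)\le\frac{c_1}\eta\sum_T\D_B(\one_{U_T}).
$$
An edge contributing to this sum is counted at most twice, and its lower endpoint $x$ lies in $B\setminus A_{j-1}$. Either it has direction $0$, or it completes a term from one of $\mathcal T_1,\dots,\mathcal T_j$. There are at most $1+\sum_{l\le j}R_l(x)$ such edges at $x$. Since the $m_l$ grow geometrically,
$$
\sum_T\D_B(\one_{U_T})\le C\eta m_j\,r_{j-1}+(n+1)n^{-3}.
$$
If $c_1$ is small, we obtain $r_j\ge r_{j-1}/2-1/n$, and so $r_0\le2^L(r_L+2/n)$.

By \eqref{eq:mass}, $r_0\ge3\eps$. In (a) we have $L=1$ and $r_L\le\eps$, while in (b) we have $r_L=0$ and $2^L\le n^{1/8}$. Both cases are contradictory for large $n$. Hence $\tLS(B)>c_1nL/\sigma$.
\end{proof}

\begin{proposition}[Additions only]\label{prop:add}
There is a universal $\eps_0>0$ such that, for all large $n$, some monotone $A\subseteq\Omega_n$ with $\mu(A)\ge1/2$ has the following property. Every monotone $B\supseteq A$ with $\mu(B\setminus A)\le\eps_0$ satisfies $\tLS(B)\ge cn^{7/6}$.
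\end{proposition}

\begin{proof}
Let $m=\lfloor\sqrt n\rfloor$, let $\eta$ be a small constant, and choose $\lfloor\eta2^m\rfloor$ independent uniform terms of size $m$. Let $A$ consist of the points that have $x_0=1$ or contain a term. For $y\in\Omega_n$, let $R(y)$ count the terms with $|T\setminus y|=1$, and let $R^j(y)$ count those among them with $j\in T\cap y$. These are binomial variables, with means at most $2\eta m\rho^{m-1}$ and $4\eta\rho^{m-2}$ by \eqref{eq:terms} and symmetry. We can thus fix the terms so that
$$
\|R\|\le C\eta m,\qquad\sum_j\|R^j\|^2\le Cn .
$$

Take $\eps_0=\eta/2$, and let $B'\subseteq\Omega_n$ be the section of $B$ at $x_0=0$. Then $\mu(B')\le2\eta$. Choose $T$ uniformly among the terms, and then $x\supseteq T$ uniformly in $\Omega_n$. Let $d$ be the number of $i\in T$ with $x\setminus\{i\}\in B'$. Counting through the point $y=x\setminus\{i\}$, we find
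$$
\E d\le\frac2\eta\,\langle\one_{B'},R\rangle\le C\sqrt\eta\,m\le\frac m8,
$$
where the last inequality fixes $\eta$. Let $V_j=\{y\in B':y\setminus\{j\}\notin B'\}$, so that $\sum_j\mu(V_j)\le\sqrt n$ by \eqref{eq:influence}. If $i,j\in T$ satisfy $x\setminus\{i\}\in B'$ and $x\setminus\{j\}\notin B'$, then $x\setminus\{i\}\in V_j$ by monotonicity. By the Cauchy--Schwarz inequality,
$$
\E[d(m-d)]\le\frac2\eta\sum_j\langle\one_{V_j},R^j\rangle\le Cn^{3/4}.
$$
The two bounds show that $d\le Cn^{1/4}$ with probability at least $1/2$. Hence, for some term $T$, the decreasing set
$$
Z=\{z\subseteq[n]\setminus T:\ d\le Cn^{1/4}\text{ at }x=T\cup z\}
$$
has uniform measure at least $1/2$.

Let $\nu_p$ be the product measure with density $p$ on subsets of $[n]\setminus T$. By the mean value theorem, some $p\in[\frac12-n^{-1/3},\frac12]$ has $|\frac{d}{dp}\nu_p(Z)|\le n^{1/3}$. By Russo's formula \cite[Section 8.4]{ODon}, this derivative is, up to sign, the expected number of coordinates pivotal for $Z$. Define $f=(2^{n+1}\nu_p(z))^{1/2}$ at the points $T\cup z$ with $z\in Z$ and $x_0=0$, and $f=0$ elsewhere. Then $\|f\|^2=\nu_p(Z)\ge1/2$ and $\mu(f>0)\le2^{-m-1}$.

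Edges inside the support contribute at most $n(\sqrt p-\sqrt{1-p})^2\le4n^{1/3}$ to $\D_B(f)$. Edges leaving it in a direction of $[n]\setminus T$ contribute at most $n^{1/3}$, by the choice of $p$. Edges of $B$ in the directions $T\cup\{0\}$ contribute at most $Cn^{1/4}+1$, by the definition of $Z$. Thus \eqref{eq:test} gives $\tLS(B)\ge cn\cdot m/n^{1/3}$.
\end{proof}

\begin{remark}
Two quantitative questions remain open. We do not know whether the factor $\log(1/\eps)$ in Theorem~\ref{thm:main} is needed, nor whether the exponent $7/6$ in Proposition~\ref{prop:add} is optimal.
\end{remark}

\end{document}
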